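# Eigenvalue Selection in Critical and Supercritical Aggregation with Evaporation

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine the long-time kinetics of constant-kernel aggregation with mass-conserving evaporation of monomers, at and above the critical mass $\mathcal M=1/2$. In both regimes we prove that the density of clusters obeys $N(t)-\frac14\simeq Bt^{-2/3}$, where $B$ is the lowest eigenvalue of $-\ddot\Phi+\frac14\Phi=Bt^{-2/3}\Phi$ on the half-line. The initial state enters only through the boundary condition. At the critical mass, with a rapidly decaying initial distribution, this condition is of Neumann type and $0.1727<B<0.1744$. Above the critical mass it is of Dirichlet type, and $0.777<B<0.801$ whatever the mass or the initial distribution. Critical initial states with a $k^{-5/2}$ tail give a continuum of Robin conditions, and we find the exact domain of attraction of each amplitude. The mass distribution converges to a scaling form on the scale $t^{2/3}$. In the Neumann and Dirichlet cases the scaling function is a sum of exponentials over the zeros of an Airy-like entire function. The supercritical system thus has two separate mass scales, $t^{2/3}$ and $t$.

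## I. INTRODUCTION

When clusters merge irreversibly, their mass distribution typically becomes self-similar [1]. For a mass-independent merging rate this is fully understood. The rate equations can be integrated, and the tail of the initial distribution decides which scaling form is reached [2]. Much less is known when clusters also lose mass and detailed balance fails. Work on such systems has largely concerned steady states (see [3] for recent examples).

A basic example is aggregation with evaporation, or "chipping", in which clusters shed monomers that remain reactive. Vigil, Ziff, and Lu [4] found a transition in such a process with mass-dependent rates. For constant rates, Krapivsky and Redner [5] showed that equilibria exist only up to a critical mass, where the distribution decays as $k^{-5/2}$. From a scaling hypothesis for the moments, they inferred that the critical cluster density relaxes as $t^{-2/3}$ and that the typical mass grows as $t^{2/3}$. They also derived a recursion, and an equivalent Riccati equation, for the amplitudes of the moments. Both contain the amplitude of the $t^{-2/3}$ law, which remained unknown, as did the scaling function. Above the critical mass, they argued that the excess mass forms an exponential distribution on the scale $t$, and that the $k^{-5/2}$ law also extends to masses of order $t$.

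A lattice version was later introduced by Majumdar, Krishnamurthy, and Barma [6], who found its mean-field steady state and identified an infinite aggregate. Its phase diagram was derived by Rajesh and Majumdar [7]. To our knowledge, the time-dependent problem has stayed where Ref. [5] left it.

The difficulty is that the equation for the generating function contains the unknown cluster density. We overcome it with two observations. First, the difference of two solutions, suitably summed, evolves like the distribution of a random walk with absorption. This leads to a proof of scaling. Second, the cluster density acts as the potential in a Schrödinger equation, and the generating function is determined by the ground state. This fixes the amplitude.

We thereby obtain the critical amplitude and scaling function, and we characterize all critical initial states that relax with a definite $t^{-2/3}$ amplitude. A dependence on the initial tail of this kind is known in pure aggregation [2], and for the coalescence equation of the Derrida–Retaux model [8]. We also find that the $t^{-2/3}$ law holds throughout the supercritical phase, with a different universal amplitude. There the $k^{-5/2}$ law ends at masses of order $t^{2/3}$, which corrects the picture of Ref. [5].

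Section II states the results and sets up the comparison of solutions. Sections III and IV prove scaling, first for monotone solutions and then in general. Section V computes the scaling functions and amplitudes.

## II. RATE EQUATIONS AND COMPARISON OF SOLUTIONS

### (a) Model and Asymptotic Laws

In the units of Ref. [5], the concentrations obey

$$
\dot c_k=\sum_{i+j=k}c_ic_j-2Nc_k+c_{k+1}-c_k+\delta_{k,1}N,\qquad N=\sum_{k\ge1}c_k. \tag{1}
$$

We consider nonnegative initial data of finite mass $\mathcal M=\sum kc_k$. The right-hand side is a continuous polynomial map in the norm $\sum k|c_k|$, and the evolution preserves positivity and mass. Hence there is a unique global solution, smooth in time. We write $V=N-\frac14$ and $\delta=\mathcal M-\frac12$.

It is convenient to use the cumulative density and the truncated mass,

$$
T_j=\sum_{k>j}c_k,\qquad S_j=T_0+\dots+T_j=\sum_k\min(k,j+1)\,c_k .
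$$

Thus $S_0=N$ and $S_j\uparrow\mathcal M$. With $S_{-1}=0$, mass distributions correspond exactly to bounded, nondecreasing, concave sequences $S_j$. For the generating functions $T(z)=\sum_{j\ge0}T_jz^j$ and $S(z)=T(z)/(1-z)$, Eq. (1) becomes

$$
\dot S(z)=\frac{T(z)-N}{z}-T(z)^2. \tag{2}
$$

The critical equilibrium [5], which we mark by an asterisk, has $N=\frac14$, $\mathcal M=\frac12$, and

$$
T^*(z)=\frac{1-\sqrt{1-z}}{2z},\qquad T^*_j\simeq\frac{j^{-3/2}}{4\sqrt\pi}. \tag{3}
$$

For $\theta\ge0$ define

$$
B(\theta)=\min_{\psi\in H^1(0,\infty)}\ \frac{\int_0^\infty\left(\dot\psi^2+\frac14\psi^2\right)dt-\frac\theta2\,\psi(0)^2}{\int_0^\infty t^{-2/3}\psi^2\,dt}. \tag{4}
$$

Let $B_c=B(0)$, and let $B_s$ be the same minimum under the constraint $\psi(0)=0$. We shall prove the following four statements.

**(A)** For every initial condition with $\mathcal M>\frac12$,

$$
\lim_{t\to\infty}t^{2/3}V(t)=B_s. \tag{5}
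$$

**(B)** For $\mathcal M=\frac12$, the quantity $t^{2/3}V(t)$ has a finite limit if and only if

$$
\theta=\lim_{j\to\infty}T_j(0)/T_j^* \tag{6}
$$

exists and is finite. The limit is then $B(\theta)$. In particular, it is $B_c$ whenever the initial second moment is finite.

**(C)** In the situation of (A), or of (B) with Eq. (6), there is a nonincreasing function $G$ such that

$$
t\sum_{k>xt^{2/3}}c_k(t)\to G(x) \tag{7}
$$

at its continuity points $x>0$. There is one such function for all $\mathcal M>\frac12$, and one for each $\theta$. Put $(\rho,B)=(1,B_s)$ in the supercritical case, and $(\rho,B)=(0,B_c)$ in the critical case with $\theta=0$. In these two cases

$$
G(x)=\rho+\frac23\sum_{i\ge1}e^{-y_ix}, \tag{8}
$$

where $-y_1>-y_2>\cdots$ are the zeros, all real and negative, of the entire function defined by

$$
pQ''+\left(3\rho-\tfrac12\right)Q'=\tfrac9{16}\,p\,(p-4B)\,Q,\qquad Q(0)=1,\quad Q'(0)=0. \tag{9}
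$$

**(D)** The two universal amplitudes satisfy

$$
0.1727<B_c<0.1744,\qquad 0.777<B_s<0.801. \tag{10}
$$

We use two standard tools. The continuity theorem says that a finite pointwise limit, for all $p>0$, of Laplace transforms of positive measures is again such a transform, and that the measures converge vaguely. It holds on the half-line [9] and, after exponential tilting, on the whole line [10]. The Tauberian theorems [9] say that power-law behavior of such a transform is equivalent to power-law behavior of the distribution function, which may be differentiated if the density is monotone. Throughout, $C$ denotes a constant that may change from line to line.

### (b) Comparison Principle

For $0<z<1$ introduce

$$
f(z,t)=\sum_kc_k\,(z^k-1)+\frac{1-z}{2z}=\frac{1-z}{2z}-(1-z)^2S(z). \tag{11}
$$

Equation (2) then takes the Riccati form

$$
\dot f=f^2-\kappa^2+\gamma V,\qquad \kappa=\frac{(1-z)^{3/2}}{2z},\qquad\gamma=\frac{(1-z)^2}{z}, \tag{12}
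$$

and the critical equilibrium is $f=\kappa$. As a function of $-\ln z$, $f$ is convex, vanishes at the origin, and has slope $-\delta$ there. At the critical mass it is therefore nonnegative and nondecreasing in this variable.

Let $c$ and $\tilde c$ be two solutions, possibly of different masses, and put $E_j=S_j-\tilde S_j$. Subtracting their Riccati equations gives

$$
\dot E(z)=(f+\tilde f)\,E(z)-E_0/z. \tag{13}
$$

In components, with $E_j=0$ for $j<0$,

$$
\dot E_j=E_{j+1}-E_j+\sum_k(c_k+\tilde c_k)(E_{j-k}-E_j),\qquad j\ge0. \tag{14}
$$

This is the master equation of a walk that steps down at unit rate, jumps up by $k$ at rate $c_k+\tilde c_k$, and is absorbed at $-1$. The rates are bounded, so the evolution preserves positivity. Three consequences follow.

1. If $S_j\ge\tilde S_j$ for all $j$ initially, this remains true, and so $N(t)\ge\tilde N(t)$. (This is the increasing concave order of probability theory [11].)
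2. We have $|E_j(t)|\le A_j(t)$, where the *majorant* $A$ solves Eq. (14) with $A_j(0)=|E_j(0)|$.
3. The derivative $\dot S_j$ solves Eq. (14) with $\tilde c=c$. If all the $\dot S_j(0)$ have one sign, they keep it.

### (c) Monotone Solutions

We use the third property to construct a monotone *reference solution* for each case. The initial derivatives below follow from Eq. (2).

*Case I: $\mathcal M>\frac12$.* Start with monomers only. Then $\dot S(z,0)=-\mathcal M^2$ and $S_j(0)=\mathcal M>S_j^*$.

*Case II: $\mathcal M=\frac12$, $0\le\theta\le1$.* Take $c_k(0)=\theta c_k^*+\frac12(1-\theta)\delta_{k,1}$. Then $S_j(0)\ge S_j^*$, and

$$
\dot S(z,0)=-\tfrac14(1-\theta)^2-\theta(1-\theta)\sum_{j\ge0}c^*_{j+1}z^j,\qquad f(z,0)=\theta\kappa+\tfrac12(1-\theta)\gamma .
$$

*Case III: $\mathcal M=\frac12$, $\theta>1$.* Let $\beta=1-\theta^{-2}$ and $w=(1-\beta)z/(1-\beta z)$, and take $\sum c_k(0)z^k=(1-\beta)\sum c_k^*w^k$. Then

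$$
T(z,0)=\frac1{2z}\left[1-\sqrt{\frac{1-z}{1-\beta z}}\,\right],\qquad \dot S(z,0)=\frac{\beta(1-\beta)}{4(1-\beta z)},\qquad f(z,0)=\frac{\kappa}{\sqrt{1-\beta z}} .
$$

Here $S^*(z)-S(z,0)=[(1-\beta z)^{-1/2}-1]/(2z\sqrt{1-z})$ has nonnegative coefficients.

Cases II and III satisfy Eq. (6). In cases I and II, each $S_j$ decreases with time and stays above $S_j^*$. Thus $V\ge0$ decreases, while $f\le\kappa$ increases. In case III all these inequalities are reversed. We claim that in every case

$$
|V(t)|\le Ct^{-2/3}, \tag{15}
$$

$$
|f-\kappa|\le\gamma|V|/\kappa\qquad\text{whenever }\gamma|V|<\kappa^2. \tag{16}
$$

In cases I and II we have $\dot f\ge f^2+K$ on $[0,t]$, with $K=\gamma V(t)-\kappa^2$. Since $f$ stays finite, $K\le\pi^2/t^2$. The choice $1-z=t^{-2/3}$ gives Eq. (15) for $t\geq 2$, and $V$ is bounded at earlier times. Next, $\dot f\ge0$ implies $f^2\ge\kappa^2-\gamma V$. The set where $\kappa^2>\gamma V$ is an interval $0<z<z_0$. On it $f$ cannot vanish, and $f$ is positive near $z=0$. Hence $\sqrt{\kappa^2-\gamma V}\le f\le\kappa$, which gives Eq. (16).

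In case III, $\dot f\le0$ implies $\kappa\le f\le\sqrt{\kappa^2+\gamma|V|}$, which gives Eq. (16). Moreover, $\dot f\le\theta^2\kappa^2-\gamma|V(t)|$ on $[0,t]$, while $0<f\le\theta\kappa$. Thus $\gamma|V(t)|\le\theta^2\kappa^2+\theta\kappa/t$, and the same choice of $z$ gives Eq. (15).

## III. KINETICS OF THE MONOTONE SOLUTIONS

### (a) Scaling Limit

For a large mass scale $L$, set $z=e^{-p/L}$ and

$$
f_L(p,t)=L^{3/2}f(z,L^{3/2}t),\qquad V_L(t)=L\,V(L^{3/2}t). \tag{17}
$$

These obey Eq. (12) with $\kappa_L=L^{3/2}\kappa\to\frac12p^{3/2}$ and $\gamma_L=L^2\gamma\to p^2$. Writing $f_L=-\dot\varphi_L/\varphi_L$ with $\varphi_L>0$, we obtain

$$
\ddot\varphi_L=(\kappa_L^2-\gamma_LV_L)\,\varphi_L. \tag{18}
$$

Consider a reference solution. In the critical cases $f_L(p,0)\to\frac12\theta p^{3/2}$, and we normalize by $\varphi_L(0)=1$. In the supercritical case $f_L(p,0)\simeq-\delta p\sqrt L$. We then normalize by $\dot\varphi_L(0)=1$, so that $\varphi_L(0)\simeq1/(\delta p\sqrt L)$.

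The $V_L$ are monotone and satisfy Eq. (15). By Helly's theorem, every sequence $L\to\infty$ has a subsequence along which $V_L$ converges to a monotone function $v$, pointwise and in $L^1$ of bounded intervals. The integral form of Eq. (18) shows that $\varphi_L\to\varphi$ in $C^1$ on bounded intervals, where

$$
\ddot\varphi=\left(\tfrac14p^3-p^2v\right)\varphi,\qquad
(\varphi,\dot\varphi)\big|_{t=0}=\begin{cases}(1,\,-\frac12\theta p^{3/2}),&\mathcal M=\frac12,\\[2pt] (0,\,1),&\mathcal M>\frac12.\end{cases} \tag{19}
$$

The limit is nonnegative and cannot have a double zero, so it is positive for $t>0$. Therefore $f_L\to u\equiv-\dot\varphi/\varphi$. We need four properties of $u$.

(i) By Eq. (16),

$$
\left|u-\tfrac12p^{3/2}\right|\le2|v|\sqrt p\qquad\text{for }p>4|v|. \tag{20}
$$

(ii) The function $u$ is convex and nondecreasing in $p$. Convexity is inherited from $f_L$, and so is monotonicity in the critical case. In the supercritical case, Eq. (19) gives $u=-1/t+O(p^2)$ as $p\to0$, and monotonicity follows from convexity.

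(iii) By Eq. (11),

$$
\frac{\kappa_L-f_L}{L^2(1-z)^2}=L^{-1/2}\sum_j(S_j-S_j^*)\,e^{-pj/L}.
$$

Hence $(\frac12p^{3/2}-u)/p^2$ is the Laplace transform of a measure $D(t)$ of one sign on $[0,\infty)$. In the critical case, monotonicity in time shows that $D(t)-D(0)$ also has one sign.

(iv) For $0<t<t'$, the function $\exp\int_t^{t'}u\,ds$ is the two-sided Laplace transform of a positive measure. Indeed, $\exp\int f\,ds$ is the generating function of a free walk that steps down at rate $\frac12$ and jumps up by $k$ at rate $c_k$.

### (b) Uniqueness of the Limit

Let $(u_1,v_1)$ and $(u_2,v_2)$ be the limits along two subsequences. The signed measure $\mathcal E=D_1-D_2$ has transform $e=(u_2-u_1)/p^2$, and

$$
\dot e=(u_1+u_2)\,e-(v_1-v_2).
$$

By (iv), $m(p)=\exp\int_t^{t'}(u_1+u_2)\,ds$ is the transform of a positive measure $\mu_{t,t'}$. Integrating and inverting the transforms gives

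$$
\mathcal E(t')=\mathcal E(t)*\mu_{t,t'}-\int_t^{t'}(v_1-v_2)(s)\,\mu_{s,t'}\,ds. \tag{21}
$$

To suppress the unknown source term, we use a weight that vanishes at the origin:

$$
\omega(x)=e^{-x}-e^{-2x},\qquad Y(t)=\int_{[0,\infty)}\omega\,d|\mathcal E(t)|.
$$

For $x<0$ we have $-\omega(x)\le|x|e^{2|x|}$. Thus the positive part of $\omega$ obeys $\omega^+(x)\le\omega(x)+(2/\lambda)e^{-\lambda x}$ on the whole line, for any $\lambda\ge4$. Since $m(2)\ge m(1)$ by (ii), it follows that

$$
\int\omega^+(x+y)\,\mu_{t,t'}(dy)\le m(1)\,\omega(x)+\frac2\lambda\,m(\lambda)\,e^{-\lambda x}. \tag{22}
$$

The same bound holds with any $s\in[t,t']$ in place of $t$.

Restrict the times to a compact subinterval of $(0,\infty)$, let $h=t'-t$ be small, and choose $\lambda=h^{-2/3}$. Equation (20) gives $m(\lambda)\le C$. Together with (iii), it also gives $\int e^{-\lambda x}d|\mathcal E(t)|\le C\lambda^{-3/2}$. Now take total variations in Eq. (21) and integrate against $\omega^+$. For the source term we use Eq. (22) at $x=0$. The result is

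$$
Y(t')\le m(1)Y(t)+C\lambda^{-5/2}+Ch/\lambda\le m(1)Y(t)+Ch^{5/3}. \tag{23}
$$

The error is $o(h)$, and $m(1)$ is the ratio of the values of $\varphi_1\varphi_2$ at $t$ and $t'$, taken at $p=1$. Subdividing the time interval therefore shows that $Y(t)\,\varphi_1(1,t)\,\varphi_2(1,t)$ is nonincreasing.

This product vanishes as $t\to0$. In the critical case, (iii) gives $Y\le\sum_i|u_i(1,t)-\frac12\theta|\to0$. In the supercritical case, $Y\le\sum_i|u_i(1,t)-\frac12|=O(1/t)$, while $\varphi_1\varphi_2=O(t^2)$.

Hence $Y\equiv0$, and $\mathcal E(t)$ is concentrated at the origin. By Eq. (20) its transform vanishes as $p\to\infty$, so $\mathcal E=0$. We conclude that $u_1=u_2$, and that $v_1=v_2$ almost everywhere.

### (c) The Amplitude as an Eigenvalue

Since $V_{aL}(t)=aV_L(a^{3/2}t)$, uniqueness implies $v(t)=av(a^{3/2}t)$ almost everywhere, for each $a>0$. As $v$ is monotone, $v(t)=Bt^{-2/3}$ for all $t>0$, with some constant $B$. The whole family $V_L$ then converges, and $V_L(1)\to B$ is the statement $t^{2/3}V(t)\to B$.

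To identify $B$, let $\Phi(t)=\varphi(1,t)$. This is a positive solution of

$$
-\ddot\Phi+\tfrac14\Phi=Bt^{-2/3}\Phi .
$$

It decays exponentially, since $u(1,t)\to\frac12$ by Eq. (20). Thus it is the ground state. Explicitly, for smooth $\psi$ of compact support in $[0,\infty)$, integration by parts gives

$$
\int_0^\infty\left[\dot\psi^2+\left(\tfrac14-Bt^{-2/3}\right)\psi^2\right]dt-\frac\theta2\psi(0)^2=\int_0^\infty\left[\dot\psi+u(1,t)\psi\right]^2dt. \tag{24}
$$

In the supercritical case we require $\psi(0)=0$ and omit the boundary term. By density the left side is nonnegative on the corresponding subspace of $H^1$, and it vanishes for $\psi=\Phi$. Therefore $B=B(\theta)$ at the critical mass, and $B=B_s$ above it. The limit $u$ is then fixed by Eq. (19), and above the critical mass it does not depend on $\mathcal M$.

By Eq. (4), $B(\theta)$ is concave. It is strictly decreasing, because the minimizer has $\Phi(0)\ne0$. It is therefore continuous and maps $[0,\infty)$ onto $(-\infty,B_c]$. Moreover $B_c>0$ and $B_s>0$, while $B(1)=0$, corresponding to the equilibrium.

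## IV. KINETICS FOR GENERAL INITIAL CONDITIONS

### (a) Loss of Memory

Let $c$ be any supercritical solution, or any critical solution obeying Eq. (6). Let $\tilde c$ be the reference solution with the same $\mathcal M$ and $\theta$. The majorant of $S-\tilde S$ starts from $A_j(0)=o(1)$ in the supercritical case, and from $A_j(0)=o(j^{-1/2})$ in the critical case.

Fix $p>0$ and a time $t_1$, and define

$$
a(t)=L^{3/2}(1-z)^2A(z,L^{3/2}t),\qquad b=a\,\tilde\varphi_L^{\,2}.
$$

Then $|f_L-\tilde f_L|\le a$, so that $f_L+\tilde f_L\le2\tilde f_L+a$. Since also $A_0\ge|V-\tilde V|$, Eq. (13) yields

$$
\dot b\le b^2\,\tilde\varphi_L^{\,-2}-\gamma_L|V_L-\tilde V_L|\,\tilde\varphi_L^{\,2}. \tag{25}
$$

Put $I=\int_0^{t_1}\tilde\varphi_L^{\,-2}dt$. In the critical case, $b(0)=o(1)$ and $I=O(1)$. In the supercritical case, $a(0)=o(\sqrt L)$, so $b(0)=o(L^{-1/2})$. The $C^1$ convergence of $\tilde\varphi_L$ gives $\tilde\varphi_L\ge(L^{-1/2}+t)/C$ on $[0,t_1]$, so $I=O(\sqrt L)$.

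In both cases $b(0)I\to0$. Equation (25) then implies $b\le2b(0)$ on $[0,t_1]$ for large $L$. Consequently

$$
\int_0^{t_1}|f_L-\tilde f_L|\,dt\to0,\qquad f_L\to u,\qquad V_L\to Bt^{-2/3}. \tag{26}
$$

The second limit is locally uniform in $t>0$. The third follows by integrating Eq. (25), and so far holds only in $L^1$ of compact subintervals of $(0,\infty)$.

### (b) Mass Distribution

Let $G_L(x,t)=L^{3/2}T_{\lfloor xL\rfloor}(L^{3/2}t)$. By Eq. (11), its Laplace transform in $x$ is $[\frac12L^{3/2}(e^{p/L}-1)-f_L]/p$. Differentiating in $p$ gives

$$
\int_0^\infty xe^{-px}G_L\,dx=\partial_p(f_L/p)+O(L^{-1/2}).
$$

The $f_L$ are convex and $u$ is smooth in $p$, so the right side converges to $\partial_p(u/p)$. By Eq. (20) and convexity, this limit behaves as $\frac14p^{-1/2}$ for large $p$. The limit of the measures $xG_L\,dx$ thus has no atom at the origin. Since $G_L$ is monotone in $x$, it converges at continuity points to a function $G(x,t)$, with

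$$
\int_0^\infty xe^{-px}G(x,t)\,dx=\partial_p\frac{u(p,t)}p. \tag{27}
$$

Setting $G(x)=G(x,1)$ proves Eq. (7), and the definition of $G_L$ gives $G(x,t)=t^{-1}G(xt^{-2/3})$. The Tauberian theorems give $G(x)\simeq x^{-3/2}/(4\sqrt\pi)$ as $x\to0$, which matches the equilibrium (3).

### (c) Number of Clusters

To complete the proof of Eq. (5) and of sufficiency in (B), we must exclude rapid oscillations of $V$. We first assume that the initial data are *regular*, meaning that

$$
\sum_j(j+1)\,|\dot S_j(0)|<\infty. \tag{28}
$$

Let $A$ now solve Eq. (14) with $\tilde c=c$ and $A_j(0)=|\dot S_j(0)|$. Put $R(p,t)=LA(z,L^{3/2}t)$ and $q(t)=L^{5/2}A_0(L^{3/2}t)$. Then $|\dot V_L|\le q$, and for $p\ge0$,

$$
\frac{d}{dt}(R\Psi)=-\frac{q\Psi}{z},\qquad\Psi=\exp\left(-2\int_0^tf_L\,ds\right). \tag{29}
$$

We show in three steps that $q$ has little weight in a short time interval.

*Step 1: $R(1,\frac12)$ is bounded as $L\to\infty$.* In the supercritical case $R(1,0)=O(L)$. By Eq. (26) and the normalization of $\tilde\varphi_L$, we have $\Psi(1,\frac12)\ge L/C$. The claim follows because $R\Psi$ is nonincreasing.

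In the critical case $\Psi\le1$, so $R(0,t)-z\Psi(p,t) R(p,t)$ is nonincreasing. Its initial value is at most $p\sum(j+1)A_j(0)$. Since $R(p,t)\le R(0,t)$, we obtain

$$
R(0,\tfrac12)\left[1-\Psi(p,\tfrac12)\right]\le Cp .
$$

For a fixed large $p$, Eqs. (20) and (26) keep the bracket away from zero. This bounds $R(0,\frac12)$, and hence $R(1,\frac12)$.

*Step 2: $\limsup_LR(\lambda,1)\to0$ as $\lambda\to\infty$.* Let $X$ be the displacement of the walk between the scaled times $\frac12$ and $1$, with absorption removed. Removing the absorption can only increase $A$. Reweight the law of $X$ by $e^{-X/L}$. The normalizing factor $\exp(2\int_{1/2}^1f_L(1,t)dt)$ is bounded, and jumps of size $k$ now occur at rate $2c_ke^{-k/L}$.

Let $\Pi$ be the largest probability, under this new law, that $X$ lies in a given block of $\ell=\lceil L/\lambda\rceil$ consecutive integers. Summing over blocks gives, for $\lambda\ge2$,

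$$
R(\lambda,1)\le C\,R(1,\tfrac12)\,\Pi\sum_{n\ge0}e^{-n(\lambda-1)/\lambda}\le C\,\Pi .
$$

We bound $\Pi$ by a simple form of the Kolmogorov–Rogozin argument [12]. The number of jumps larger than $\ell$ is a Poisson variable, with mean

$$
\Lambda\ge\frac2e\int_{1/2}^1\left[G_L(2/\lambda,t)-G_L(1,t)\right]dt .
$$

Condition on all other jumps, and on an infinite independent sequence of sizes for the large ones. At most one value of the Poisson variable then places $X$ in the block. Hence $\Pi\le\max_ne^{-\Lambda}\Lambda^n/n!$. Since $G(x,t)\to\infty$ as $x\to0$, Fatou's lemma gives $\liminf_L\Lambda\to\infty$ as $\lambda\to\infty$. This proves the claim.

*Step 3.* Let $\eta=\lambda^{-3/2}$, with $\lambda$ large. By Eqs. (20) and (26), $\Psi(\lambda,t)/\Psi(\lambda,1)$ is bounded below on $[1,1+\eta]$ for large $L$, by a positive constant independent of $\lambda$. Equation (29) gives

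$$
\int_1^{1+\eta}|\dot V_L|\,dt\le C\,R(\lambda,1).
$$

Thus $V_L(1)$ differs from the average of $V_L$ over $[1,1+\eta]$ by at most $CR(\lambda,1)$. By Eq. (26), this average tends to $B+O(\eta)$. Letting $L\to\infty$ and then $\lambda\to\infty$ proves $V_L(1)\to B$ for regular data.

We now remove the assumption (28) by comparison. The reference data are regular by inspection. So are data whose $S_j$ agree with those of a reference for all large $j$. Indeed, $E(z,0)$ in Eq. (13) is then a polynomial, and both mass distributions have a finite first moment.

For $\mathcal M>\frac12$, the sequence $S_j(0)$ lies between $\min(S_j(0),\mathcal M')$ and $\mathcal M$, where $\frac12<\mathcal M'<\mathcal M$. Both bounds describe supercritical data of finite support, which are regular. Both have amplitude $B_s$, so (A) follows.

For $\mathcal M=\frac12$, fix a small $\epsilon>0$. A lower bound is the minimum of $S_j(0)$ and the reference sequence with parameter $\theta+\epsilon$. It is concave and agrees with that reference for large $j$, so its amplitude is $B(\theta+\epsilon)$.

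If $\theta=0$, the monomer-only state is an upper bound. If $\theta>0$, take the reference with parameter $\theta-\epsilon$ and break all its clusters of mass at most $J$ into monomers. This raises its truncated masses, leaves them unchanged for $j\ge J$, and sends them to $\frac12$ as $J\to\infty$. The reference already exceeds $S_j(0)$ for large $j$, and $S_j(0)<\frac12$ for every $j$. For large $J$ we therefore have a regular upper bound, of amplitude $B(\theta-\epsilon)$. Continuity of $B(\theta)$ gives $t^{2/3}V\to B(\theta)$.

### (d) Necessity of the Tail Condition

Suppose that $\mathcal M=\frac12$ and that $t^{2/3}V$ has a finite limit. Comparison with the monomer-only state shows that this limit is at most $B_c$. It therefore equals $B(\theta)$ for some $\theta\geq 0$. Let $\tilde c$ be the corresponding reference solution, so that $V-\tilde V=o(t^{-2/3})$.

Take $z=e^{-1/L}$. Both $f$ and $\tilde f$ are nonnegative, and Eqs. (15) and (16) give $\tilde f\ge\kappa/2$ for $t\ge CL^{3/2}$. Since $E(z,t)$ is bounded in time, Eq. (13) integrates to

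$$
E(z,0)=\frac1z\int_0^\infty(V-\tilde V)\,\exp\left[-\int_0^t(f+\tilde f)\,ds\right]dt=o(\sqrt L).
$$

It follows that $\sum_j[\frac12-S_j(0)]z^j=[\frac12\theta+o(1)](1-z)^{-1/2}$ as $z\to1$. Both $\frac12-S_j(0)$ and $T_j(0)$ are monotone in $j$, so the Tauberian theorems give Eq. (6). This completes the proof of (B).

## V. EXACT SCALING FUNCTIONS

### (a) Expansion in Exponentials

We now specialize to the Neumann case ($\theta=0$, $\rho=0$) and the Dirichlet case ($\rho=1$). Here the initial values in Eq. (19) do not depend on $p$, so $Q(p)=\varphi(p,1)$ is an entire function. Gronwall's inequality, applied to $(1+|p|^{3/2})|\varphi|+|\dot\varphi|$, shows that its order is at most $3/2$. Rescaling time in Eq. (19) gives

$$
\varphi(p,t)=t^\rho\,Q(pt^{2/3}),\qquad u(p,1)=-\rho-\frac23\,\frac{pQ'(p)}{Q(p)}. \tag{30}
$$

Substitution into Eq. (19) yields Eq. (9).

We next locate the zeros of $Q$. By Eqs. (27) and (30), the function $\rho/p^2-\frac23(Q'/Q)'$ is a Laplace transform that converges for $\mathrm{Re}\,p>0$. A zero of $Q$ would be a pole of this function, so there are no zeros in that half-plane.

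Suppose instead that $Q(p)=0$ with $\mathrm{Re}\,p\le0$; necessarily $p\ne0$. Following Hille's method [13], multiply Eq. (19) by $\bar\varphi/p^2$ and integrate over $0<t<1$. The boundary terms vanish, and

$$
p^{-2}\int_0^1|\dot\varphi|^2dt+\frac p4\int_0^1|\varphi|^2dt=B\int_0^1t^{-2/3}|\varphi|^2dt .
$$

The imaginary part of this identity is

$$
\mathrm{Im}\,p\left[-\frac{2\,\mathrm{Re}\,p}{|p|^4}\int_0^1|\dot\varphi|^2dt+\frac14\int_0^1|\varphi|^2dt\right]=0 .
$$

The bracket is positive, so $p$ is real. Thus all zeros are negative. They are simple, since Eq. (9) is regular away from the origin.

Hadamard's theorem, with $Q(0)=1$ and $Q'(0)=0$, now gives $Q=\prod_i(1+p/y_i)e^{-p/y_i}$. Therefore

$$
\partial_p\frac{u(p,1)}p=\frac\rho{p^2}+\frac23\sum_i\frac1{(p+y_i)^2}.
$$

Inverting Eq. (27) gives Eq. (8) and completes the proof of (C).

### (b) Amplitudes and Moments

For $n\ge2$ let $\sigma_n=\sum_iy_i^{-n}$. Near the origin, $-pQ'/Q=\sum_{n\ge2}\sigma_n(-p)^n$. Inserting this series into Eq. (9) gives

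$$
\left(n+3\rho-\tfrac32\right)\sigma_n=\sum_{j=2}^{n-2}\sigma_j\sigma_{n-j}+\tfrac94B\,\delta_{n,2}+\tfrac9{16}\,\delta_{n,3}. \tag{31}
$$

Because the $y_i$ are positive, the Cauchy–Schwarz inequality gives $\sigma_n^2\le\sigma_{n-1}\sigma_{n+1}$. This confines $B$ from both sides, in the spirit of the moment and Riccati–Padé methods for eigenvalues [14]. With $r=\sigma_2^3/\sigma_3^2$, the first terms are as follows.

| | critical | supercritical |
|---|---|---|
| $\sigma_2$ | $\frac92B_c$ | $\frac9{14}B_s$ |
| $\sigma_3$ | $\frac38$ | $\frac18$ |
| $\sigma_4$ | $\frac25\sigma_2^2$ | $\frac2{11}\sigma_2^2$ |
| $\sigma_5$ | $\frac47\sigma_2\sigma_3$ | $\frac4{13}\sigma_2\sigma_3$ |
| $\sigma_6$ | $\frac29\sigma_3^2(1+\frac45r)$ | $\frac2{15}\sigma_3^2(1+\frac4{11}r)$ |
| $\sigma_7$ | $\frac{136}{385}\sigma_2^2\sigma_3$ | $\frac{280}{2431}\sigma_2^2\sigma_3$ |
| $r$ | $648B_c^3$ | $(18B_s/7)^3$ |

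In the critical case, the inequalities for $n=5$ and $n=6$ read

$$
r\ge\tfrac{655}{196},\qquad\left(1+\tfrac45r\right)^2\le\tfrac{11016}{2695}\,r,
$$

so that $3.341<r<3.432$. In the supercritical case they read

$$
r\ge\tfrac{5401}{676},\qquad\left(1+\tfrac4{11}r\right)^2\le\tfrac{63000}{31603}\,r,
$$

so that $7.989<r<8.71$. These give Eq. (10) and prove (D).

We can now find the critical moments $M_n=\sum k^nc_k$ when all of them are initially finite. At $\mathcal M=\frac12$, Eq. (1) gives $\dot M_2=2V$, $\dot M_3=\frac32$, and

$$
\dot M_n=\sum_{j=2}^{n-2}\binom nj M_jM_{n-j}+O(M_{n-2}),\qquad n\ge4 .
$$

Induction on $n$, using (B) and Eq. (31), yields

$$
M_n(t)\simeq B_n\,t^{2n/3-1},\qquad B_n=\frac23\,n!\sum_iy_i^{-n},\qquad n\ge2. \tag{32}
$$

For $\rho=0$, Eq. (31) is thus the amplitude recursion of Ref. [5], whose undetermined constant $B_0$ equals $B_c$. Equation (32) also shows that $B_n\simeq\frac23n!\,y_1^{-n}$ along all integers. Every third amplitude is therefore not dominant, contrary to what was suggested there.

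### (c) The Two Supercritical Scales

For $\mathcal M>\frac12$, Eq. (8) gives $G(\infty)=1$. Hence a density $1/t$ of clusters lies beyond the scale $t^{2/3}$. To locate these clusters, take $z=e^{-p/t}$ in Eq. (12) and measure time in units of $t$.

After linearization as in Eq. (18), the coefficient has $L^1$ norm $O(t^{-2/3})$ on the unit interval, by Eq. (5). Since $tf(z,0)\to-\delta p$, the solution tends to $1+\delta ps$, where $s$ is the scaled time. Thus $tf(z,t)\to-\delta p/(1+\delta p)$. By Eq. (11), the Laplace transform of $tT_{\lfloor xt\rfloor}(t)$ tends to $\frac12+\delta/(1+\delta p)$. The constant represents the mass held in small clusters, and the remainder gives

$$
t\sum_{k>xt}c_k(t)\to e^{-x/\delta},\qquad x>0. \tag{33}
$$

This confirms the exponential component of Ref. [5]. Its total density is $1/t$, which exhausts $G(\infty)$. The range $t^{2/3}\ll k\ll t$ therefore holds only a density $o(1/t)$ of clusters, and the equilibrium tail is cut off exponentially at the scale $t^{2/3}$.

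Both scales appear in the second moment, when it is finite. Equation (1) gives $\dot M_2=2(\delta^2+V)$, so

$$
M_2(t)=2\delta^2t+6B_s\,t^{1/3}+o(t^{1/3}).
$$

## VI. SUMMARY AND DISCUSSION

At and above the critical mass, the relaxation of aggregation with evaporation is governed by one eigenvalue problem with three kinds of boundary condition. Critical states with light tails give the Neumann problem, critical states with marginal tails give the Robin problem, and all supercritical states give the Dirichlet problem. We derived these laws from the rate equations without a scaling hypothesis. In the Neumann and Dirichlet cases we also obtained the scaling functions, and bounded the amplitudes to within a few percent.

The supercritical law is the least expected. The clusters that carry the excess mass have density only $1/t$, so one might guess that $N-\frac14$ decays at that rate. These clusters do act as a sink for smaller ones, and they produce the term $-1/t$ in Eq. (30). Their density does not depend on the excess mass, however, so their effect is to change the boundary condition. The exponent remains $2/3$, while the amplitude grows by a universal factor of about $4.5$.

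Some questions remain. Our scaling laws concern the cumulative distribution, and a limit theorem for the individual $c_k(t)$ would need further estimates. The initial value $f_L\simeq-\delta p\sqrt L$ suggests a crossover from $B_c$ to $B_s$ at times of order $\delta^{-3}$, which we have not analyzed. Finally, the mean-field equations of the lattice chipping model [6] differ from Eq. (1), because a chipped monomer may land on an occupied site. It would be interesting to know whether the same eigenvalues govern their kinetics.
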